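\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}

\title{Optimal rates for the approximation of Optimal Transport problems by moment constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract: }
An Optimal Transport (OT) problem with $M$ marginal laws on $\R^d$ can be approximated by imposing only $N$ moments of each law. Alfonsi, Coyaud, Ehrlacher and Lombardi proved that this Moment Constrained Optimal Transport (MCOT) problem has a minimizer with $O(MN)$ atoms. They obtained an error $O(N^{-1/d})$ in general, and $O(N^{-2})$ in two one-dimensional cases with densities. In this work, we show that the test functions can be chosen so that these discrete minimizers have error $O(N^{-2/d})$, for all $d$ and $M$ and for all Lipschitz semiconcave costs at once. The marginal laws only need a finite moment of order $p>2$. On compact sets, the test functions are piecewise affine and the constant does not depend on the marginal laws. The same rate holds for the Coulomb cost. Last, we prove that the rate is optimal, and we identify the asymptotic error for each compactly supported marginal law up to a dimensional factor.

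\section{Introduction}

This paper determines how accurately an optimal transport problem can be approximated when only finitely many moments of its marginal laws are imposed. Given probability measures $\mu_1,\dots,\mu_M$ on $\R^d$ and a cost $c$, the exact problem is
\begin{equation}\label{eq:OT}
I=\inf\int c(x_1,\dots,x_M)\dd\pi(x_1,\dots,x_M),
\end{equation}
where $\pi$ ranges over the couplings of $\mu_1,\dots,\mu_M$. In the Moment Constrained Optimal Transport (MCOT) problem, the $i$-th marginal of $\pi$ is only required to agree with $\mu_i$ on $N$ test functions. Its value $I^N$ is a lower bound for $I$.

\medskip

This relaxation was introduced by Alfonsi, Coyaud, Ehrlacher and Lombardi~\cite{ACEL}. They proved that it has a minimizer whose number of atoms is linear in $MN$, and that $I^N\to I$. With piecewise constant test functions on a cube and a Lipschitz cost, they obtained $I-I^N=O(N^{-1/d})$. With piecewise affine ones, they obtained $O(N^{-2})$ for $d=1$, $M=2$ and the costs $|x-y|^2$ and $|x-y|$, under assumptions on the densities. They left open the rates for more general problems and test functions.

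The method was developed for the Coulomb cost in~\cite{ACE} and for the Lieb functional in~\cite{EN}. Neufeld and Xiang~\cite{NX} bound the error by the $W_1$ distance between the exact and the relaxed marginal laws. De Pascale, Nenna and Pinheiro~\cite{DNP} give a general theory of existence, sparsity and duality, and bound the corresponding $W_\infty$ distance. These estimates are of first order in the mesh size, which corresponds to the rate $N^{-1/d}$. Second order estimates appear in neighbouring problems: finite element discretizations on a given mesh~\cite{BH}, entropic regularization with bounded densities~\cite{CPT}, and empirical transport costs in dimension $d\ge5$~\cite{MNW}. For bounded densities, the integrated Taylor estimate for semiconcave functions used in~\cite{CPT} makes a second order rate natural on a uniform mesh. This mechanism fails for general laws, which may concentrate near the singularities of the Kantorovich potentials.

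\medskip

Our first contribution is Theorem~\ref{thm:main}. To any law with a finite moment of order $p>2$, we attach $N$ test functions that depend neither on the cost nor on the other laws. The MCOT problem then has a discrete minimizer with the same number of atoms as in~\cite{ACEL}, and
$$
0\le I-I^N\le C M N^{-2/d}
$$
for every cost that is Lipschitz and semiconcave in each variable. The number of atoms that guarantees an accuracy $\eta$ thus drops from $O(M(M/\eta)^{d})$ to $O(M(M/\eta)^{d/2})$. Even for the quadratic cost on an interval, this removes the density assumption of~\cite{ACEL}. For the Coulomb cost in $\R^3$, we obtain the error $O(N^{-2/3})$ with $N+1$ atoms.

Our second contribution is to show that no choice of test functions depending only on the marginal law does better. For the quadratic cost and a law $\mu$ on a ball, the best possible error is asymptotically of order $\|\rho\|_{d/(d+1)}N^{-2/d}$, where $\rho$ is the density of the absolutely continuous part of $\mu$ (Theorem~\ref{thm:sharp}). We also show that the dependence of the test functions on $\mu$ cannot be avoided.

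\medskip

The upper bounds come from a statement on convex functions which, to our knowledge, is new (Theorem~\ref{thm:mesh}). For every probability measure $\mu$ on a ball, there is a triangulation with $N$ vertices on which all convex $1$-Lipschitz functions are interpolated with error $O(N^{-2/d})$ in $L^1(\mu)$. The triangulation is anisotropic, and it is built from the Brenier potential that sends $\mu$ to a uniform law. Several tools are borrowed from other subjects. The metric given by the logarithmic Laplace transform of a log-concave measure was used by Klartag~\cite{Kl} and by Bubeck and Eldan~\cite{BE}. Its small balls play the role of the Macbeath regions used to approximate convex bodies, see~\cite{AM}. The integration by parts in Lemma~\ref{lem:div} is close in spirit to Fathi's construction of Stein kernels~\cite{Fa}, and the mesh is a Bregman--Delaunay triangulation~\cite{BNN}.

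\medskip

Section~\ref{sec:prel} fixes the notation and recalls two standard facts. Section~\ref{sec:main} states the main theorem, deduces it from the result on convex functions and treats the Coulomb cost. The triangulation is constructed in Section~\ref{sec:mesh}. Optimality is the subject of Section~\ref{sec:sharp}, one proof of which is given in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Setting and notation}

We write $B$ for the closed unit ball of $\R^d$ and $|E|$ for the Lebesgue measure of a set $E$. The letter $C$ stands for positive constants that may change from line to line. They depend only on $d$, and on $p$ in the statements involving a moment of order $p$.

Let $\cX_1,\dots,\cX_M$ be closed convex subsets of $\R^d$, let $\cX$ be their product, and let $\mu_i\in\cP(\cX_i)$. A \emph{test space of size $N$} on $\cX_i$ is a vector space $V_i$ of dimension at most $N$ that contains the constants and consists of continuous functions with at most linear growth. It thus imposes at most $N-1$ non-trivial constraints. For a lower semi-continuous (l.s.c.) cost $c:\cX\to\R_+\cup\{+\infty\}$, the MCOT problem is
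\begin{equation}\label{eq:MCOT}
I^N=\inf\left\{\int c\dd\pi:\ \pi\in\cP(\cX),\ \int\phi(x_i)\dd\pi=\int\phi\dd\mu_i\ \ \forall i,\ \forall\phi\in V_i\right\}.
\end{equation}
On unbounded sets, we follow~\cite{ACEL} and also consider the value $I^N_A$ of the same problem with the additional constraint
\begin{equation}\label{eq:A}
\int\sum_{i=1}^M|x_i|^p\dd\pi\le A,
\end{equation}
where $p>2$. If $A\ge A_0:=\sum_i\int|x|^p\dd\mu_i$, then $I^N\le I^N_A\le I$.

A \emph{triangulation covering $B$} is a finite simplicial complex $\cT$ whose union contains $B$. We denote by $V_\cT$ the space of continuous functions that are affine on each simplex, and by $P_\cT u\in V_\cT$ the function equal to $u$ at the vertices. The dimension of $V_\cT$ is the number of vertices, and $P_\cT u\ge u$ when $u$ is convex. We will use several times that a convex $L$-Lipschitz function $u$ on a convex set $\cY$ has a convex $L$-Lipschitz extension to $\R^d$, namely $x\mapsto\inf_{z\in\cY}(u(z)+L|x-z|)$.

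\subsection{Discrete minimizers}

The next lemma is known, see~\cite[Section 3]{ACEL}, \cite[Section 2]{DNP} and~\cite{Wi}. It relies on Tchakaloff's theorem~\cite{BT}: if a probability measure is concentrated on a Borel set, the integrals of finitely many integrable functions can be reproduced by a positive measure carried by finitely many points of that set.

\begin{lemma}\label{lem:sparse}
Let $c:\cX\to\R_+\cup\{+\infty\}$ be l.s.c. Consider the infimum of $\int c\dd\pi$ over the $\pi\in\cP(\cX)$ that satisfy~\eqref{eq:A} and give prescribed integrals to $k$ continuous functions with at most linear growth. If it is finite, it is attained by a measure with at most $k+2$ atoms. If $\cX$ is compact and~\eqref{eq:A} is dropped, $k+1$ atoms suffice.
\end{lemma}

\begin{proof}
The constraint~\eqref{eq:A}, or the compactness of $\cX$, gives tightness and the uniform integrability of the $k$ functions. The feasible set is thus weakly compact, and a minimizer exists. We apply Tchakaloff's theorem on $\{c<\infty\}$ to the $k$ functions together with $1$, $\sum_i|x_i|^p$ and $c$, and get a finitely supported minimizer. Optimizing the weights on its support is a linear program with $k+2$ (resp.\ $k+1$) constraints besides non-negativity. An optimal vertex has at most that many non-zero weights.
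\end{proof}

\subsection{A regularity property of the cost}

\begin{definition}
A real function $f$ on a convex set is $(L,\Lambda)$-regular, where $L,\Lambda\ge0$, if it is $L$-Lipschitz and $f-\frac\Lambda2|\cdot|^2$ is concave. A cost $c:\cX\to\R_+$ is regular with constants $(L_i,\Lambda_i)_{1\le i\le M}$ if, for each $i$ and each value of the other variables, it is $(L_i,\Lambda_i)$-regular in $x_i$.
\end{definition}

On a compact set, every non-negative $C^2$ cost is regular. Duality reduces the error estimate to a problem of one-sided approximation.

\begin{lemma}\label{lem:dual}
Let $c$ be regular with constants $(L_i,\Lambda_i)$, and let the $\mu_i$ have finite first moments. Assume that for each $i$ and each $(L_i,\Lambda_i)$-regular $f$ on $\cX_i$, there is $g\in V_i$ with $g\le f$ on $\cX_i$ and $\int(f-g)\dd\mu_i\le\eta_i$. Then $I<\infty$ and $I\le I^N+\sum_i\eta_i$.
\end{lemma}

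\begin{proof}
The cost has linear growth, so $I<\infty$. By Kantorovich duality~\cite{Ke}, $I$ is the supremum of $\sum_i\int f_i\dd\mu_i$ over the real-valued integrable $f_i$ such that $\sum_if_i(x_i)\le c$. Given such functions, we replace $f_i$, successively for $i=1,\dots,M$, by the infimum of $c-\sum_{j\ne i}f_j(x_j)$ over the variables $x_j$, $j\ne i$. This keeps the constraint and does not decrease $f_i$. The new $f_i$ is a real-valued infimum of $(L_i,\Lambda_i)$-regular functions, hence it is $(L_i,\Lambda_i)$-regular. Let $g_i\in V_i$ be the corresponding minorant. For any $\pi$ feasible in~\eqref{eq:MCOT},
$$
\int c\dd\pi\ge\sum_i\int g_i(x_i)\dd\pi=\sum_i\int g_i\dd\mu_i\ge\sum_i\int f_i\dd\mu_i-\sum_i\eta_i .
$$
We conclude by taking the supremum over the $f_i$.
\end{proof}

\section{Discrete minimizers with second order accuracy}\label{sec:main}

\subsection{General case}

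We can now state the main result.

\begin{theorem}\label{thm:main}
Let $N\ge d+1$ and $\mu_i\in\cP(\cX_i)$ for $1\le i\le M$. We consider one of the following two situations.
\begin{enumerate}
\item[(a)] Each $\cX_i$ is contained in a ball of radius $R_i$.
\item[(b)] For some $p>2$, each $\mu_i$ has a finite moment of order $p$, and $R_i=(\int|x-\bar x_i|^p\dd\mu_i)^{1/p}$, where $\bar x_i$ is the barycenter of $\mu_i$.
\end{enumerate}
Then there are test spaces $V_i$ of size $N$, with $V_i$ depending neither on the cost nor on the laws $\mu_j$, $j\neq i$, such that for every regular cost with constants $(L_i,\Lambda_i)$,
\begin{equation}\label{eq:main}
I^N\le I\le I^N+\frac{C}{N^{2/d}}\sum_{i=1}^M\left(L_iR_i+\Lambda_iR_i^2\right).
\end{equation}
In case (a), $C$ depends only on $d$, the space $V_i$ consists of the continuous piecewise affine functions on a triangulation, and $I^N$ is attained by a measure with at most $M(N-1)+1$ atoms. In case (b), $C$ depends only on $d$ and $p$. For all $A\ge A_0$, the value $I^N_A$ then also satisfies~\eqref{eq:main}, and it is attained by a measure with at most $M(N-1)+2$ atoms.
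\end{theorem}

\begin{remark}
Take $M=2$, $\cX_1=\cX_2=B$ and $c(x,y)=|x-y|^s$. This cost is regular for $s\ge2$. In particular,
$$
0\le W_2^2(\mu_1,\mu_2)-I^N\le CN^{-2/d}\qquad\text{for all }\mu_1,\mu_2\in\cP(B).
$$
For $0<s<2$, the cost $c_h=(|x-y|^2+h^2)^{s/2}$ satisfies $c\le c_h\le c+h^s$ and is regular with constants $(4h^{s-2},2h^{s-2})$. Taking $h=N^{-1/d}$, we get $I-I^N\le CN^{-s/d}$ with the same test spaces.
\end{remark}

\begin{remark}
The quadratic cost is not Lipschitz on $\R^d\times\R^d$, so that it is covered for compactly supported laws only. Martingale constraints are not considered in this paper.
\end{remark}

Theorem~\ref{thm:main} rests on the following result, which is proved in Section~\ref{sec:mesh}.

\begin{theorem}\label{thm:mesh}
Let $\mu\in\cP(B)$ and $N\ge d+1$. There is a triangulation $\cT$ covering $B$, with at most $N$ vertices and with simplices of diameter at most $CN^{-1/d}$, such that for every convex $1$-Lipschitz function $u:\R^d\to\R$,
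$$
0\le\int(P_\cT u-u)\dd\mu\le CN^{-2/d}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on minimizers follow from Lemma~\ref{lem:sparse}. We fix $i$, write $\cY=\cX_i$ and drop the index elsewhere. By Lemma~\ref{lem:dual}, it is enough to find a test space $V$ of size $N$ such that every $(L,\Lambda)$-regular $f$ on $\cY$ has a minorant $g\in V$ with
\begin{equation}\label{eq:minorant}
\int(f-g)\dd\mu\le C(LR+\Lambda R^2)N^{-2/d}.
\end{equation}
This statement is invariant under translations and dilations.

\medskip
\emph{Case (a).} We may assume $\cY\subset B$ and $R=1$. Let $\cT$ be given by Theorem~\ref{thm:mesh}, let $h$ be the largest diameter of its simplices, and take $V=V_\cT$. The function $u=\frac\Lambda2|\cdot|^2-f$ is convex and $(L+\Lambda)$-Lipschitz on $\cY$, and we extend it to $\R^d$. If $x$ has barycentric coordinates $\lambda_k$ in a simplex with vertices $z_k$, then
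$$
P_\cT(|\cdot|^2)(x)-|x|^2=\sum_k\lambda_k|z_k-x|^2\in[0,h^2].
$$
Hence $g=\frac\Lambda2\left(P_\cT(|\cdot|^2)-h^2\right)-P_\cT u$ satisfies $0\le f-g\le\frac\Lambda2h^2+P_\cT u-u$ on $\cY$, which gives~\eqref{eq:minorant}.

\medskip
\emph{Case (b).} We use a dyadic decomposition, as is usual in quantization. We may assume $\bar x=0$, so that $0\in\cY$. The space $\Span(1,|x|)$ and the minorant $f(0)-L|x|$ give an error at most $2LR$. This settles the case $R=0$ and any bounded range of $N$. We now assume $R=1$.

Let $n\ge2$ be an integer, and let $K$ be the least integer with $2^K\ge n^{2/d}$. Set $\zeta_k(x)=\min(1,(2-2^{-k}|x|)^+)$, $\chi_0=\zeta_0$, and $\chi_k=\zeta_k-\zeta_{k-1}\ge0$ for $1\le k\le K$. The measure $\chi_k\mu$ is carried by $\cY_k=\cY\cap2^{k+1}B$, and its mass is at most $2^{-(k-1)p}$ by Markov's inequality. We apply case (a) to it, after normalization, with size
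$$
n_k=d+\left\lceil n\,2^{-kd(p-2)/4}\right\rceil .
$$
This gives a space $V^k$, independent of $f$, and $g_k\in V^k$ such that $g_k\le f$ on $\cY_k$ and
$$
\int\chi_k(f-g_k)\dd\mu\le C(L+\Lambda)2^{k(2-p)}n_k^{-2/d}\le C(L+\Lambda)2^{-k(p-2)/2}n^{-2/d}.
$$
(If $\chi_k\mu=0$, the constants suffice.) We define
\begin{align*}
V&=\sum_{k=0}^K\chi_kV^k+(1-\zeta_K)\Span(1,|x|),\\
g&=\sum_{k=0}^K\chi_kg_k+(1-\zeta_K)(f(0)-L|x|).
\end{align*}
Then $V$ is a test space, $g\in V$ and $g\le f$ on $\cY$. The last term contributes at most $2L\int_{|x|>2^K}|x|\dd\mu\le2L2^{-K}$ to the error. Therefore $\int(f-g)\dd\mu\le C(L+\Lambda)n^{-2/d}$. Finally, $\dim V\le 2+\sum_kn_k\le C_1n$ with $C_1=C_1(d,p)$, and we take $n=\lfloor N/C_1\rfloor$ when $N\ge2C_1$.
\end{proof}

The gain of Theorem~\ref{thm:main} over~\cite{ACEL} lies in the accuracy reached with a given number of atoms. The number of atoms for a given number of constraints cannot be lowered in general.

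\begin{example}
Let $\cX_i=[0,1]$ and $c=\sum_ix_i(1-x_i)$, and let $V_i$ be spanned by the hat functions of the uniform grid with $N$ nodes. By strict concavity, the marginal laws of a minimizer are carried by the nodes. Each moment of a hat function is then a sum of weights of atoms. We can choose the $\mu_i$ so that these moments span a $\mathbb{Q}$-vector space of dimension $M(N-1)+1$. Every minimizer then has at least $M(N-1)+1$ atoms.
\end{example}

\subsection{Symmetric problem with Coulomb cost}

In this subsection, $M\ge2$, $\cX_i=\R^3$, all the marginal laws are equal to $\mu$, and $c=\sum_{i<j}|x_i-x_j|^{-1}$. As in~\cite{ACEL,ACE}, we average the constraints. Given a test space $V$, let $I^{N}_{{\rm sym},A}$ be the infimum of $\int c\dd\pi$ under~\eqref{eq:A} and
$$
\forall\phi\in V,\quad\int\frac1M\sum_{i=1}^M\phi(x_i)\dd\pi=\int\phi\dd\mu .
$$

\begin{proposition}\label{prop:coulomb}
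Let $\mu\in\cP(\R^3)$ have a finite moment of order $p>2$, let $N\ge4$, and let $R$ and $V$ be as in case (b) of Theorem~\ref{thm:main}. Assume that $\sup_x\mu(x+\beta B)<\frac1{2(M-1)}$ for some $\beta>0$, which holds whenever $\mu$ has no atom, and set $h=2M/\beta$. Then for all $A\ge A_0$, the value $I^N_{{\rm sym},A}$ is attained by a measure with at most $N+1$ atoms, and
$$
0\le I-I^N_{{\rm sym},A}\le CM^2(h^2R+h^3R^2)N^{-2/3}.
$$
\end{proposition}

\begin{proof}
Let $v_h(x)=\min(1/|x|,h)$ and $c_h=\sum_{i<j}v_h(x_i-x_j)\le c$. The function $v_h$ is $h^2$-Lipschitz. Along any line it is piecewise smooth, with second derivative at most $2h^3$ and with concave corners. Thus $c_h$ is regular with constants $(Mh^2,2Mh^3)$.

We check that $c$ and $c_h$ have the same OT value, by the argument of Buttazzo, Champion and De Pascale~\cite{BCD}. Let $\pi$ be optimal for $c_h$ and let $x$ be in its support. By the assumption on $\beta$ and a union bound, there is $y$ in the support with $|y_1-x_j|>\beta$ and $|y_j-x_1|>\beta$ for all $j\ge2$. By cyclical monotonicity, exchanging $x_1$ and $y_1$ does not decrease $c_h(x)+c_h(y)$. Hence
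$$
\sum_{j\ge2}v_h(x_1-x_j)\le\sum_{j\ge2}\left(v_h(y_1-x_j)+v_h(x_1-y_j)\right)\le\frac{2(M-1)}\beta<h .
$$
The same holds for the other indices. So $c=c_h$ on the support of $\pi$, and the two values are equal and finite.

If $\pi'$ satisfies the averaged constraints, its symmetrization is feasible in~\eqref{eq:MCOT} and has the same cost. Thus $I^N_{{\rm sym},A}$ is at least the MCOT value for $c_h$, and it is at most $I$. We conclude with Theorem~\ref{thm:main} and Lemma~\ref{lem:sparse}.
\end{proof}

\section{Construction of the test functions}\label{sec:mesh}

This section is devoted to the proof of Theorem~\ref{thm:mesh}. For a continuous function $u$ and an ellipsoid $E$, we set
$$
\omega(u,E)=\min_{\ell\text{ affine}}\ \max_E|u-\ell|,
$$
and we denote by $\frac12E$ the ellipsoid shrunk by one half about its center. We will prove the following more precise statement.

\begin{proposition}\label{prop:cover}
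Let $\sigma\in\cP(B)$ and $0<\eps\le1$. There are ellipsoids $E_1,\dots,E_J\subset2B$ of diameter at most $\sqrt\eps$, with $J\le C\eps^{-d/2}$, such that the following holds with $w_j=\eps^d/|E_j|$.
\begin{enumerate}
\item[(i)] The interiors of the $\frac12E_j$ cover $B$, and $\sum_j\mathbf 1_{E_j}\le C$.
\item[(ii)] For all $j$, $\sigma(E_j)\le Cw_j$.
\item[(iii)] For all convex $1$-Lipschitz $u:\R^d\to\R$, $\sum_jw_j\,\omega(u,E_j)\le C\eps$.
\item[(iv)] There is a triangulation covering $B$, with at most $J$ vertices, each simplex of which lies in some $E_j$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mesh}]
Write $J\le C_0\eps^{-d/2}$ for the bound above. If $N<C_0$, one fixed simplex containing $B$ suffices. Otherwise, we take $\sigma=\mu$, $\eps=(C_0/N)^{2/d}$ and the triangulation $\cT$ of (iv). Since $P_\cT$ preserves affine functions, we have $0\le P_\cT u-u\le2\omega(u,E_j)$ on any simplex contained in $E_j$. By (ii) and (iii),
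$$
\int(P_\cT u-u)\dd\mu\le2\sum_j\mu(E_j)\,\omega(u,E_j)\le C\eps ,
$$
which is the claim.
\end{proof}

\subsection{A metric adapted to the measure}

We use two classical facts on log-concave probability densities on $\R^d$.
\begin{itemize}
\item There is $a=a(d)\in(0,1]$ such that any log-concave density $f$ with mean $0$ and identity covariance satisfies (see~\cite[Section 5]{LV})
\begin{equation}\label{eq:LV}
a\le f\le a^{-1}\ \text{ on }aB,\qquad\int|z|^4f(z)\dd z\le a^{-2}.
\end{equation}
\item If $f(z)e^{|z|^2/(2\eps)}$ is log-concave, the covariance matrix of $f$ is at most $\eps\,\mathrm{Id}$ (Brascamp and Lieb~\cite{BL}).
\end{itemize}

Consider an optimal coupling, for the quadratic cost, between $\sigma$ and the uniform law on $B$. By Rockafellar's theorem~\cite[Chapter 2]{Vi}, its support lies in the graph of the subdifferential of a convex function $\varphi$, which is a supremum of affine functions with slopes in $B$. Thus $\varphi$ is $1$-Lipschitz on $\R^d$, and for every compact set $E$,
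\begin{equation}\label{eq:MA}
\sigma(E)\le|\partial\varphi(E)|/|B| .
\end{equation}
For $y\in\R^d$, we introduce the log-concave probability density
$$
q_y(z)=\exp\left(\frac{y\cdot z-\varphi(z)-|z|^2/2-\psi(y)}\eps\right),
$$
where $\psi(y)$ is fixed by the normalization. The function $\psi$ is smooth, and $m(y):=\nabla\psi(y)$ is the mean of $q_y$. For every measurable $G$ with polynomial growth,
\begin{equation}\label{eq:deriv}
\nabla_y\int Gq_y=\frac1\eps\int G(z)\,(z-m(y))\,q_y(z)\dd z .
\end{equation}
In particular, $\eps Dm(y)$ is the covariance matrix of $q_y$, which is positive definite. The identity $\int\nabla_zq_y\dd z=0$ reads $m(y)=y-\int\nabla\varphi\,q_y$, so that
\begin{equation}\label{eq:my}
|m(y)-y|\le1 .
\end{equation}
The map $m$ is therefore an injective and proper local diffeomorphism, hence a diffeomorphism of $\R^d$.

For $x\in\R^d$, let $q^x=q_{m^{-1}(x)}$ be the density of the family with mean $x$, and let $\Sigma_x$ be its covariance matrix. We define
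$$
\|v\|_x=|\Sigma_x^{-1/2}v|,\qquad E(x,t)=\{z:\|z-x\|_x\le t\}.
$$
The two facts above give
\begin{equation}\label{eq:basic}
\Sigma_x\le\eps\,\mathrm{Id},\qquad a\le\sqrt{\det\Sigma_x}\;q^x\le a^{-1}\ \text{ on }E(x,a).
\end{equation}
Last, let $\tau$ be the image of the Lebesgue measure by $m$. By a change of variables and~\eqref{eq:my},
\begin{equation}\label{eq:tau}
\dd\tau(x)=\frac{\eps^d}{\det\Sigma_x}\dd x,\qquad\tau(2B)\le|3B| .
\end{equation}
In the rest of this section, $r=a/8$.

\begin{lemma}\label{lem:slow}
If $x'\in E(x,r)$, then $\frac12\|\cdot\|_x\le\|\cdot\|_{x'}\le2\|\cdot\|_x$.
\end{lemma}

\begin{proof}
This is the self-concordance argument of~\cite{BE}. Let $v=x'-x$, $x_t=x+tv$ and $\xi\in\R^d$. The path $m^{-1}(x_t)$ has velocity $\eps\Sigma_{x_t}^{-1}v$, so~\eqref{eq:deriv} gives
$$
\frac{\mathrm d}{\mathrm dt}\,\xi^{T}\Sigma_{x_t}\xi=\int\big(\xi\cdot(z-x_t)\big)^2\,\big(\Sigma_{x_t}^{-1}v\cdot(z-x_t)\big)\,q^{x_t}(z)\dd z .
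$$
By the Cauchy--Schwarz inequality and~\eqref{eq:LV}, this is at most $a^{-1}(\xi^T\Sigma_{x_t}\xi)\|v\|_{x_t}$ in absolute value. Consider an interval $[0,t_0]\subset[0,1]$ on which $\frac14\Sigma_x\le\Sigma_{x_t}\le4\Sigma_x$. On this interval $\|v\|_{x_t}\le2r=a/4$, and therefore $e^{-1/4}\Sigma_x\le\Sigma_{x_t}\le e^{1/4}\Sigma_x$. By continuity, the largest such interval is $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:mass}
For all $x\in\R^d$, we have $\sigma(E(x,r))\le C\eps^d/|E(x,r)|$.
\end{lemma}

\begin{proof}
The function $z\mapsto\eps\log q^x(z)+\varphi(z)+|z-x|^2/2$ is affine. By~\eqref{eq:basic}, $\log q^x$ oscillates by at most $C$ on $E(x,a)$, and $|z-x|^2\le\eps$ there. So there is an affine $\ell$ with $|\varphi-\ell|\le C\eps$ on $E(x,a)$. For $z\in E(x,r)$, $\xi\in\partial\varphi(z)$ and $\|v\|_x\le r$, we get
$$
(\xi-\nabla\ell)\cdot v\le(\varphi-\ell)(z+v)-(\varphi-\ell)(z)\le C\eps .
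$$
Hence $|\Sigma_x^{1/2}(\xi-\nabla\ell)|\le C\eps$, and $|\partial\varphi(E(x,r))|\le C\eps^d/\sqrt{\det\Sigma_x}$. We conclude with~\eqref{eq:MA}.
\end{proof}

The next lemma is the step that handles all convex functions at once.

\begin{lemma}\label{lem:div}
For every convex $1$-Lipschitz function $u:\R^d\to\R$,
$$
\int_{2B}\omega(u,E(x,4r))\dd\tau(x)\le C\eps .
$$
\end{lemma}

\begin{proof}
Let $\Gamma(x)=\int uq^x-u(x)$, which is non-negative by Jensen's inequality. The vector field $U(y)=\int\nabla u\,q_y$ is smooth and satisfies $|U|\le1$. By~\eqref{eq:deriv} and the convexity of $u$,
\begin{align*}
\eps\operatorname{div}U(y)&=\int\nabla u(z)\cdot(z-m(y))\,q_y(z)\dd z\\
&\ge\int\big(u(z)-u(m(y))\big)q_y(z)\dd z=\Gamma(m(y)).
\end{align*}
Since $m^{-1}(2B)\subset3B$ by~\eqref{eq:my}, the divergence theorem gives
$$
\int_{2B}\Gamma\dd\tau\le\int_{3B}\Gamma(m(y))\dd y\le\eps\int_{3B}\operatorname{div}U\le C\eps .
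$$
It remains to prove $\omega(u,E(x,4r))\le C\Gamma(x)$. Let $\ell\le u$ be affine with $\ell(x)=u(x)$. For $z\in E(x,4r)=E(x,a/2)$, the ellipsoid $\{z':\|z'-z\|_x\le a/2\}$ is centered at $z$ and contained in $E(x,a)$. We average the non-negative convex function $u-\ell$ over it and use~\eqref{eq:basic}:
$$
0\le(u-\ell)(z)\le\frac{2^d}{|E(x,a)|}\int_{E(x,a)}(u-\ell)\le C\int(u-\ell)q^x=C\,\Gamma(x).
$$
This concludes the proof.
\end{proof}

\subsection{Covering and triangulation}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Set $\delta=r/128$. Let $Z\subset\R^d$ be a maximal set such that the ellipsoids $E(z,\delta)$, $z\in Z$, are pairwise disjoint. It is locally finite, because $\Sigma_x$ is continuous and positive definite. By maximality, for each $x\in\R^d$ there are $z\in Z$ and $x'\in E(x,\delta)\cap E(z,\delta)$. Lemma~\ref{lem:slow} gives $\|x-z\|_{x'}\le4\delta$, and then
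\begin{equation}\label{eq:net}
\|x-z\|_x\le8\delta,\qquad\|x-z\|_z\le8\delta .
\end{equation}
Let $z_1,\dots,z_J$ be the points of $Z\cap\frac32B$. We set $E_j=E(z_j,r)$ and $E_j'=E(z_j,\delta)$. By~\eqref{eq:basic}, each $E(x,r)$ has diameter at most $\sqrt\eps/4$, so $E_j\subset2B$. Lemma~\ref{lem:slow} also gives
\begin{equation}\label{eq:engulf}
x\in E_j\quad\Longrightarrow\quad E_j\subset E(x,4r)\ \text{ and }\ |E(x,4r)|\le C|E'_j| .
\end{equation}
By~\eqref{eq:basic}, \eqref{eq:tau} and Lemma~\ref{lem:slow},
\begin{equation}\label{eq:w}
C^{-1}\eps^{d/2}\le w_j\le C\tau(E_j').
\end{equation}
The $E'_j$ are disjoint subsets of $2B$ and $\tau(2B)\le C$, so that $J\le C\eps^{-d/2}$.

The covering property in (i) follows from~\eqref{eq:net}. The bound on the overlap follows from~\eqref{eq:engulf} and the disjointness of the $E'_j$. Property (ii) is Lemma~\ref{lem:mass}. For (iii), we combine \eqref{eq:w}, \eqref{eq:engulf} and Lemma~\ref{lem:div}:
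$$
\sum_jw_j\,\omega(u,E_j)\le C\sum_j\int_{E_j'}\omega(u,E(x,4r))\dd\tau(x)\le C\eps .
$$

We now prove (iv). Let $\Phi=\psi^*/\eps$, where $\psi^*$ is the Legendre transform of $\psi$. Then $\nabla\Phi=m^{-1}/\eps$ and $D^2\Phi(x)=\Sigma_x^{-1}\ge\eps^{-1}\mathrm{Id}$. Consider
$$
\Psi(y)=\max_{z\in Z}\,(y\cdot z-\Phi(z)).
$$
As $Z$ is locally finite and $\Phi$ is superlinear, $\Psi$ is locally a maximum of finitely many affine functions. By~\eqref{eq:net}, every point is within distance $1$ of $Z$, so $\Psi$ is superlinear. Its subdifferentials are thus polytopes with vertices in $Z$, and they cover $\R^d$. Each of them is the contact set of $\Psi^*$ with an affine minorant, so two of them can only meet along a common face. They are the sets $\Delta_x=\partial\Psi(\nabla\Phi(x))$, $x\in\R^d$, and $\Delta_x$ is the convex hull of the points of $Z$ that minimize
$$
D_x(z)=\Phi(z)-\Phi(x)-\nabla\Phi(x)\cdot(z-x).
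$$
By Taylor's formula and Lemma~\ref{lem:slow},
$$
\tfrac18\|z-x\|_x^2\le D_x(z)\le2\|z-x\|_x^2\qquad\text{for }z\in E(x,r).
$$
Together with~\eqref{eq:net}, this gives $\min_ZD_x\le128\delta^2$. The convex set $\{D_x\le128\delta^2\}$ contains $x$, and its intersection with $E(x,r)$ lies in $E(x,32\delta)=E(x,r/4)$. It therefore lies entirely in $E(x,r/4)$, and so does $\Delta_x$. By Lemma~\ref{lem:slow}, we get $\Delta_x\subset E(z,r)$ for every vertex $z$ of $\Delta_x$.

In particular, a polytope $\Delta_x$ that meets $B$ has all its vertices among $z_1,\dots,z_J$ and is contained in some $E_j$. These polytopes and their faces form a finite polyhedral complex that covers $B$. We triangulate it without new vertices in the usual way: by induction on the dimension, each face is triangulated by joining its vertex of smallest index to the simplices of its facets that do not contain this vertex. This proves (iv).
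\end{proof}

\section{Optimality of the rate of convergence}\label{sec:sharp}

If the test functions may depend on all the data, the Kantorovich potentials make the relaxation exact. A lower bound thus only makes sense for test functions chosen, as in Theorem~\ref{thm:main}, from the marginal law alone.

Let $\mu\in\cP(B)$, and let $V$ be a vector space of $\mu$-integrable Borel functions on $B$, not necessarily continuous. We denote by $[\mu]_V$ the set of $\tilde\mu\in\cP(B)$ that agree with $\mu$ on $V$, and we set
$$
e(\mu,V)=\sup_{\nu\in\cP(B)}\Big(W_2^2(\mu,\nu)-\inf_{\tilde\mu\in[\mu]_V}W_2^2(\tilde\mu,\nu)\Big),\qquad e_N(\mu)=\inf_{\dim V\le N}e(\mu,V).
$$
Thus $e(\mu,V)$ is the worst MCOT error for the quadratic cost when the second marginal constraint is kept exact. Relaxing that constraint as well can only increase the error. The next result is analogous to Zador's theorem in quantization~\cite{GL}, where the exponent for the quadratic error is $d/(d+2)$.

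\begin{theorem}\label{thm:sharp}
Let $\mu=\rho\dd x+\mu_s$ be the Lebesgue decomposition of $\mu\in\cP(B)$. Set $\Theta(\rho)=\int_B\rho^{d/(d+1)}$ and $\|\rho\|_{d/(d+1)}=\Theta(\rho)^{(d+1)/d}$. Then
$$
C^{-1}\|\rho\|_{d/(d+1)}\le\liminf_{N\to\infty}N^{2/d}e_N(\mu)\le\limsup_{N\to\infty}N^{2/d}e_N(\mu)\le C\|\rho\|_{d/(d+1)} .
$$
In particular, $e_N(\mu)=o(N^{-2/d})$ if and only if $\mu$ is singular.
\end{theorem}

The upper bound is proved in Appendix~\ref{sec:app}. For the lower bound, we need the following form of the link between convex functions and quadratic transport costs, see~\cite{WZ}.

\begin{lemma}\label{lem:nu}
Let $\mu,\tilde\mu\in\cP(B)$ give the same integral to $|x|^2$, and let $u$ be convex and $1$-Lipschitz on $B$. There is $\nu\in\cP(B)$ such that
$$
W_2^2(\mu,\nu)-W_2^2(\tilde\mu,\nu)\ge2\int u\dd(\tilde\mu-\mu).
$$
\end{lemma}

\begin{proof}
Extend $u$ to $\R^d$, let $\xi:B\to B$ be a Borel selection of $\partial u$, and let $\nu$ be the image of $\tilde\mu$ by $\xi$. With $u^*(y)=\max_{x\in B}(x\cdot y-u(x))$, we have on $B\times B$
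$$
|x-y|^2\ge|x|^2-2u(x)+|y|^2-2u^*(y),
$$
with equality when $y=\xi(x)$. We integrate the inequality against an optimal coupling of $\mu$ and $\nu$, integrate the equality against $\tilde\mu$, and subtract.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
We may assume $\Theta:=\Theta(\rho)>0$.

\medskip
\emph{Step 1: a reference convex function.} Let $\varphi$ be the convex $1$-Lipschitz function associated in Section~\ref{sec:mesh} with $\sigma=\Theta^{-1}\rho^{d/(d+1)}\dd x$. By McCann's change of variables theorem~\cite[Theorem 4.8]{Vi}, its Alexandrov Hessian satisfies $\det D^2\varphi=|B|\Theta^{-1}\rho^{d/(d+1)}$ almost everywhere on $\{\rho>0\}$. Hence
$$
\int(\rho^d\det D^2\varphi)^{1/(d+2)}=|B|^{1/(d+2)}\Theta^{(d+1)/(d+2)}.
$$
Let $\varphi_\kappa$ be a mollification of $\varphi$ at scale $\kappa$. Then $D^2\varphi_\kappa\to D^2\varphi$ almost everywhere as $\kappa\to0$. By Fatou's lemma, we can fix $\kappa\le1$ such that the smooth function $g=\frac14(\varphi_\kappa+\frac\kappa2|\cdot|^2)$ and its Hessian $H>0$ satisfy
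\begin{equation}\label{eq:S}
S:=\int F\ge C^{-1}\Theta^{(d+1)/(d+2)},\qquad\text{where }F=(\rho^d\det H)^{1/(d+2)} .
\end{equation}
Note that $S<\infty$ and that $|\nabla g|\le\frac12$ on $B$.

\medskip
\emph{Step 2: disjoint perturbations.} By the theorems of Lebesgue, Lusin and Egorov, there is a compact set $K\subset\{\rho>0\}$ with $\int_KF\ge S/2$, such that $\rho|_K$ is continuous and
\begin{equation}\label{eq:leb}
\sup_{x\in K}\ t^{-d}\int_{x+tB}|\rho(z)-\rho(x)|\dd z\xrightarrow[t\to0]{}0 .
\end{equation}
On $K$, we define the continuous functions $s=(\sqrt{\det H}/\rho)^{1/(d+2)}$ and $T=sH^{-1/2}$. They satisfy
\begin{equation}\label{eq:T}
F\det T=1,\qquad\rho\,s^2\det T=1 .
\end{equation}
Define $t$ by $4\cdot3^d|B|\,t^d(2N+2)=S$. Below, $N$ is large, so that $t$ is small, in a way that depends only on $\mu$, $g$ and $K$.

Take a maximal family of pairwise disjoint ellipsoids $G_i=x_i+tT(x_i)B$, $1\le i\le n$, with $x_i\in K$. By maximality and uniform continuity, the ellipsoids $x_i+3tT(x_i)B$ cover $K$, and $F\le2F(x_i)$ on the part of $K$ that lies in the $i$-th one. With~\eqref{eq:T}, this gives $S/2\le2\cdot3^d|B|t^dn$, that is, $n\ge2N+2$.

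Fix a smooth non-zero function $b\ge0$ supported in $B$, with $-\frac12\mathrm{Id}\le D^2b\le\frac12\mathrm{Id}$, and set
$$
b_i(x)=t^2s(x_i)^2\,b\big(t^{-1}T(x_i)^{-1}(x-x_i)\big).
$$
This function is supported in $G_i$, where $\pm D^2b_i\le\frac12H(x_i)\le H$, and $|\nabla b_i|=O(t)$ uniformly in $i$. Hence, for all $\alpha\in[-1,1]^n$, the function $u_\alpha=g+\sum_i\alpha_ib_i$ is convex and $1$-Lipschitz on $B$. Moreover, by~\eqref{eq:leb} and~\eqref{eq:T}, we have uniformly in $i$
$$
\int b_i\dd\mu\ge\int b_i\rho=t^{d+2}\Big(\int b+o(1)\Big)\ge C^{-1}t^{d+2}.
$$

\medskip
\emph{Step 3: a measure with the same moments.} We use an extreme point argument from the theory of widths~\cite{Pi}. Let $\dim V\le N$. The $\alpha\in[-1,1]^n$ such that
$$
\forall\phi\in V+\Span(1,|x|^2),\quad\sum_i\alpha_i\int_{G_i}\phi\dd\mu=0
$$
form a non-empty symmetric polytope. A vertex $\alpha$ has at least $n-N-2\ge N$ coordinates equal to $\pm1$. The measure $\tilde\mu=(1+\sum_i\alpha_i\mathbf 1_{G_i})\mu$ belongs to $[\mu]_V$ and has the same second moment as $\mu$. Replacing $\alpha$ by $-\alpha$ if needed, we have $\int g\dd(\tilde\mu-\mu)\ge0$. Then
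$$
\int u_\alpha\dd(\tilde\mu-\mu)\ge\sum_i\alpha_i^2\int b_i\dd\mu\ge C^{-1}Nt^{d+2}\ge C^{-1}S^{(d+2)/d}N^{-2/d}.
$$
We conclude with Lemma~\ref{lem:nu} and~\eqref{eq:S}.
\end{proof}

The following example shows that Theorem~\ref{thm:main} fails for every family of test functions fixed independently of the marginal law.

\begin{example}
Let $d=1$, and let $V$ be any space of Borel functions on $[-1,1]$ with $\dim V\le N$. Set $n=2N+2$, $h=2/(n+1)$ and $t_k=-1+kh$. For $\alpha\in\R^n$, let
$$
\lambda_\alpha=\sum_{k=1}^n\alpha_k(\delta_{t_{k-1}}-2\delta_{t_k}+\delta_{t_{k+1}}).
$$
The $\alpha$ for which $\lambda_\alpha$ vanishes on $V$ and on $x^2$ form a subspace of dimension at least $n/2$. The orthogonal projection onto it has a diagonal entry at least $1/2$. So the subspace contains a unit vector $\alpha$ with $\alpha_k\ge1/\sqrt2$ for some $k$. We write $\lambda_\alpha=\theta(\tilde\mu-\mu)$, with probability measures $\mu,\tilde\mu$ and $0<\theta\le2\sqrt n$. Since $\int(x-t_k)^+\dd\lambda_\alpha=h\alpha_k$, Lemma~\ref{lem:nu} gives
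$$
e(\mu,V)\ge h/\sqrt{2n}\ge C^{-1}N^{-3/2},
$$
whereas Theorem~\ref{thm:main} gives $e_N(\mu)\le CN^{-2}$.
\end{example}

\appendix

\section{Proof of the upper bound in Theorem~\ref{thm:sharp}}\label{sec:app}

Let $\kappa>0$, and let $\gamma$ be a continuous positive function on $B$ with $\int_B|\rho-\gamma|<\kappa$. We apply Proposition~\ref{prop:cover} to
$$
\sigma=\frac12\left(\mu+\Theta(\gamma)^{-1}\gamma^{d/(d+1)}\mathbf 1_B\dd x\right),
$$
and we set
$$
Q_\eps=\sum_{j=1}^JQ_{\eps,j},\qquad Q_{\eps,j}=\left(\frac{\eps\,\mu(E_j)}{w_j}\right)^{d/2}.
$$

\emph{Step 1: refinement of the covering.} We show that for each fixed $\eps$,
\begin{equation}\label{eq:Q}
\limsup_{N\to\infty}N^{2/d}e_N(\mu)\le CQ_\eps^{2/d}.
\end{equation}
Let $(\chi_j)$ be a continuous partition of unity on $B$, subordinate to the interiors of the $\frac12E_j$. For a real $n>0$, let $n_j=d+1+\lfloor nQ_{\eps,j}\rfloor$. In affine coordinates in which $\frac12E_j$ is the unit ball, we apply Theorem~\ref{thm:mesh} with $n_j$ vertices to the normalization of $\chi_j\mu$ (or to any law if $\chi_j\mu=0$). Let $V^j$ be the resulting space of piecewise affine functions, and let
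$$
V=\R|x|^2+\sum_j\chi_jV^j,\qquad\dim V\le nQ_\eps+(d+1)J+1 .
$$
Let $u$ be convex and $1$-Lipschitz on $\R^d$, and let $\ell_j$ be affine with $|u-\ell_j|\le\omega(u,E_j)$ on $E_j$. In the coordinates above, $u-\ell_j$ is convex and bounded by $\omega(u,E_j)$ on $2B$, hence $2\omega(u,E_j)$-Lipschitz on $B$. We interpolate its Lipschitz extension and add $\ell_j$. This gives $v_j\in V^j$ with $v_j\ge u$ on $\frac12E_j$ and
$$
\int\chi_j(v_j-u)\dd\mu\le C\mu(E_j)\,\omega(u,E_j)\,n_j^{-2/d}\le Cn^{-2/d}\eps^{-1}w_j\,\omega(u,E_j).
$$
The function $v=\sum_j\chi_jv_j\in V$ satisfies $v\ge u$ on $B$, and $\int(v-u)\dd\mu\le Cn^{-2/d}$ by (iii).

Now let $\nu\in\cP(B)$. The problem $W_2^2(\mu,\nu)$ has a Kantorovich potential of the form $|x|^2-2u$, with $u$ convex and $1$-Lipschitz. Using the same pair of potentials for $\tilde\mu\in[\mu]_V$, we get
$$
W_2^2(\mu,\nu)-W_2^2(\tilde\mu,\nu)\le2\int u\dd(\tilde\mu-\mu)\le2\int(v-u)\dd\mu\le Cn^{-2/d}.
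$$
The choice $n=(N-(d+1)J-1)/Q_\eps$, for $N$ large, gives~\eqref{eq:Q}.

\medskip
\emph{Step 2: the limit $\eps\to0$.} Only the indices with $\mu(E_j)>0$ contribute to $Q_\eps$. For them, the identity $\eps^d=w_j|E_j|$ and (ii) give
\begin{equation}\label{eq:Qj}
Q_{\eps,j}\le C\mu(E_j)^{d/2}\,\sigma(E_j)^{(1-d)/2}\,|E_j|^{1/2}.
\end{equation}
We split these indices into two groups.

The first group is defined by $\mu(E_j)\le2\int_{E_j\cap B}\gamma$. Let $\gamma_j$ be the minimum of $\gamma$ on $E_j\cap B$. For $\eps$ small, uniform continuity gives $\mu(E_j)\le4\gamma_j|E_j\cap B|$. Besides, $\sigma(E_j)\ge\gamma_j^{d/(d+1)}|E_j\cap B|/(2\Theta(\gamma))$. So~\eqref{eq:Qj} yields
$$
Q_{\eps,j}\le C\,\Theta(\gamma)^{(d-1)/2}\,\gamma_j^{d/(d+1)}|E_j| .
$$
These ellipsoids have bounded overlap and lie in $(1+\sqrt\eps)B$. The first group thus contributes at most $C\Theta(\gamma)^{(d+1)/2}+o(1)$ as $\eps\to0$.

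For the second group, let $\lambda=(\rho-\gamma)^+\mathbf 1_B\dd x+\mu_s$. Since $\mu\le\gamma\mathbf 1_B\dd x+\lambda$, we have $\mu(E_j)\le2\lambda(E_j)$. As $\sigma\ge\mu/2$, \eqref{eq:Qj} gives
$$
Q_{\eps,j}\le C\,\lambda(E_j)^{1/2}|E_j|^{1/2}.
$$
Choose a compact set $K$ with $|K|=0$ and $\lambda(B\setminus K)\le\kappa$. By the Cauchy--Schwarz inequality and the bounded overlap, the ellipsoids that meet $K$ contribute at most $C|K+\sqrt\eps B|^{1/2}=o(1)$. The others contribute at most $C\sqrt\kappa$.

Altogether, $\limsup_{\eps\to0}Q_\eps\le C(\Theta(\gamma)^{(d+1)/2}+\sqrt\kappa)$. By H\"older's inequality, $|\Theta(\gamma)-\Theta(\rho)|\le C\kappa^{d/(d+1)}$. Letting $\eps\to0$ and then $\kappa\to0$ in~\eqref{eq:Q} concludes the proof. \qed

\end{document}
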